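# Binary quintics and the spherical rank six bundle on a general quartic double fivefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuaf's theorem says that a general quartic in $\mathbb P^5$ is a linear section of the $\mathrm{Spin}_{12}$-invariant quartic in finitely many ways, and that the associated double fivefold carries a spherical vector bundle of rank six. We give a short proof that can be checked entirely by hand. It rests on one linear section, the space of binary quintics, and on the derivative of the identity $S^2=f\cdot\mathrm{id}$.

## 1. Introduction

We work over $\mathbb C$. Let $R_k$ be the space of forms of degree $k$ on $\mathbb C^6$. For $f\in R_4$, let $\pi:X_f\to\mathbb P^5$ be the double cover $t^2=f$. If $X=X_f$ is smooth, then $\omega_X=\mathcal O_X(-4)$, and
$$\mathcal A_X=\langle\mathcal O_X,\mathcal O_X(1),\mathcal O_X(2),\mathcal O_X(3)\rangle^\perp\subset D^b(X)$$
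is Kuznetsov's three-dimensional Calabi–Yau category [Ku]. An object $E$ is *spherical* if $\operatorname{Ext}^i(E,E)$ is $\mathbb C$ for $i=0,3$ and zero otherwise.

Let $\Delta$ be a half-spin representation of $G=\mathrm{Spin}_{12}$, and let $P$ be Igusa's invariant quartic on $\Delta$ [Ig]. Put
$$\phi:\operatorname{Hom}(\mathbb C^6,\Delta)\longrightarrow R_4,\qquad \phi(m)=P\circ m.$$
The source has dimension $192$, the target has dimension $126$, and $\dim G=66$.

**Theorem.** *Let $f\in R_4$ be general and $X=X_f$.*

1. *The fibre $\phi^{-1}(f)$ is a nonempty finite union of $G$-orbits of injective maps. The rational map from $\mathrm{Gr}(6,\Delta)/\!/G$ to the moduli space of quartic fourfolds is dominant and generically étale.*
2. *Every $m\in\phi^{-1}(f)$ defines a spherical vector bundle $E$ of rank six on $X$, with $E(-1),E(-2)\in\mathcal A_X$.*
3. *$X$ is of Calabi–Yau type: $h^{k,0}=0$ for $k>0$, $h^{4,1}=1$, and contraction with a generator of $H^1(\Omega^4_X)$ is an isomorphism $H^1(T_X)\to H^2(\Omega^3_X)$.*

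**Previous work.** These are Theorems 1 and 2 of Abuaf [Ab]. Part 1 answers a question of Iliev and Manivel [IM2], who treated the analogous case of cubic sevenfolds in [IM1].

The proof in [Ab] obtains part 1 from a Macaulay2 rank computation. For part 2 it uses gradings of $\mathfrak e_6$ and $\mathfrak e_7$, computer decompositions of plethysms, a degeneration to singular fivefolds, and Macaulay2 computations of Ext groups on them.

Manivel [Ma, §3.4] described the underlying matrix directly in terms of spinors. He quotes [Ab] for part 1 and does not prove sphericity. I know of no other proof of part 1 or part 2.

**What is new.** The statement and the bundle are Abuaf's. The new contribution is a proof with two steps.

- Section 3 shows that $d\phi$ is surjective at the copy of $\mathrm{Sym}^5\mathbb C^2\subset\Delta$ given by a principal $\mathrm{SL}_2$. The only calculation is a short table of derivatives for the quintic $x^5+xy^4$.
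- Sections 4 and 5 show that, when $X$ is smooth, surjectivity of $d\phi_m$ already implies that $E$ is spherical. No second calculation is needed.

The proof uses no computer, exceptional Lie algebra, orbit classification or degeneration of sheaves, and no result of [Ab].

**Borrowed ideas.** Testing dominance on a tangent space is the method of [Be, IM1, Ab]. Section 2 follows the approach of [Ma] and [AM]. Periodic resolutions are due to Eisenbud [Ei]. The complex in Section 4 is in the spirit of the Gulliksen–Negård complex [GN]. Compare also the resolution of the singular locus of $\{P=0\}$ in [KW], which we do not need.

## 2. The matrix factorization

We recall the standard model of $\Delta$. Let $W$ have basis $w_0,\dots,w_5$. Put $V=W\oplus W^*$, with its split quadratic form, and $\Delta=\bigwedge^{\rm even}W$. The three summands of
$$\mathfrak g=\mathfrak{so}(V)=\textstyle\bigwedge^2W^*\oplus\mathfrak{gl}(W)\oplus\bigwedge^2W$$
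act on $\Delta$ by contraction, by the natural action minus half the trace, and by exterior multiplication.

The monomials $w_I$, for even subsets $I\subset\{0,\dots,5\}$, form a basis of weight vectors. The weight $\lambda_I$ of $w_I$ has coordinates $\frac12$ on $I$ and $-\frac12$ off $I$. Write $1=w_\emptyset$ and $w=w_{012345}$.

There is an invariant symplectic form $\omega$ on $\Delta$ with $\omega(1,w)=1$. It pairs $\bigwedge^kW$ with $\bigwedge^{6-k}W$ by the wedge product, up to sign. Define the equivariant quadratic map $\mu:\Delta\to\mathfrak g\subset\operatorname{End}V$ by
$$\operatorname{tr}(\mu(s)A)=\omega(As,s)\qquad(A\in\mathfrak g).$$

**Lemma 1.**

(a) *With $P$ suitably scaled, $\mu(s)^2=P(s)\,\mathrm{id}_V$.*

(b) *At $s=1+w$ we have $P(s)\ne0$, and $d\mu_s$ has rank $31$.*

(c) *If $\sigma\in\bigwedge^2W$ is nondegenerate, then $dP_\sigma\neq0$.*

*Proof.* We have
$$\mathfrak g\cdot(1+w)=\textstyle\bigwedge^2W\oplus\bigwedge^4W\oplus\mathbb C(1-w).\tag{1}$$
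Hence the $G$-translates of the plane $\langle1,w\rangle$ are dense in $\Delta$. On this plane the definition gives
$$\mu(a+bw)=-\tfrac{ab}2(\mathrm{id}_W,-\mathrm{id}_{W^*}).$$
So $\mu^2$ is scalar everywhere, and this scalar is a nonzero invariant quartic. Any invariant quartic restricts on the plane to a multiple of $a^2b^2$, by torus invariance. It is therefore unique up to scale, which proves (a).

Since $\operatorname{tr}(d\mu_s(\delta)A)=2\omega(As,\delta)$, the kernel of $d\mu_s$ is $(\mathfrak gs)^\perp$. Now (b) follows from (1).

For (c), take $s=\sigma+\varepsilon w$. The functional $A\mapsto\omega(As,s)$ vanishes on $\mathfrak{gl}(W)$. Up to nonzero constants, it is the pairing with $\sigma\wedge\sigma$ on $\bigwedge^2W$ and with $\varepsilon\sigma$ on $\bigwedge^2W^*$. Both $\sigma$ and $\sigma\wedge\sigma\in\bigwedge^4W\cong\bigwedge^2W^*$ are nondegenerate. Thus
$$\mu(s)=\begin{pmatrix}0&\varepsilon B\\ C&0\end{pmatrix}$$
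with $B,C$ invertible and independent of $\varepsilon$. By (a), $P(\sigma+\varepsilon w)$ is a nonzero multiple of $\varepsilon$. ∎

Define the equivariant cubic map $\nabla:\Delta\to\Delta$ by $\omega(\nabla(s),\delta)=dP_s(\delta)$. Then $d\phi_m(n)=\omega(\nabla\circ m,n)$, so
$$\operatorname{im}d\phi_m=R_1\cdot\langle\text{coordinates of }\nabla\circ m\rangle.\tag{2}$$

## 3. Binary quintics and dominance

Let $B_d$ be the $\mathrm{SL}_2$-module of binary forms of degree $d$ in $x,y$. We use the transvectants
$$(A,B)_k=\sum_{j=0}^k(-1)^j\binom kj(\partial_x^{k-j}\partial_y^jA)(\partial_x^j\partial_y^{k-j}B),$$
which are equivariant. A *covariant of order $d$* is an equivariant polynomial map $B_5\to B_d$.

### The subspace

Let $\iota_j$ denote contraction with the $j$-th dual basis vector. Consider the following elements of $\mathfrak g$:
$$h=\operatorname{diag}(0,-2,\dots,-10)\in\mathfrak{gl}(W),\qquad e_+=\iota_0\iota_1+\sum_{j=1}^5w_{j-1}\iota_j .$$
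The summands of $e_+$ are root vectors for a system of simple roots, each of which takes the value $2$ on $h$. So $h$ and $e_+$ belong to a principal $\mathfrak{sl}_2$-triple [Ko]. Its third member is
$$e_-=k_0w_0w_1+\sum_{j=1}^5k_jw_j\iota_{j-1},\qquad\text{with all }k_j\ne0.$$

The $h$-weight of $w_I$ is $15-2\sum_{i\in I}i$. The weights $15,13,\dots,1$ therefore have multiplicities $1,1,1,2,2,3,3,3$, and
$$\Delta=B_{15}\oplus B_9\oplus B_5 .$$
The summands are mutually $\omega$-orthogonal, because they are self-dual and pairwise non-isomorphic.

Let $m_0:\mathbb C^6\cong B_5\hookrightarrow\Delta$ be the inclusion. The components $\nabla_{15},\nabla_9,\nabla_5$ of $\nabla\circ m_0$ are cubic covariants of a quintic $F$.

**Lemma 2.** *The covariants $\nabla_{15},\nabla_9,\nabla_5$ are nonzero multiples of*
$$C_{15}=F^3,\qquad C_9=(F,(F,F)_2)_1,\qquad C_5=(F,(F,F)_4)_1 .$$

*Proof.* In $\mathrm{Sym}^3B_5$ the weights $15,13,\dots,1$ have multiplicities $1,1,2,3,4,5,6,6$. So a cubic covariant of order $15$, $9$ or $5$ is unique up to scale. The $C_d$ are nonzero by the evaluation (3) below. It remains to show that each $\nabla_d$ is nonzero. Let $v_j$ span the $h$-weight $j$ space of $B_5$.

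*Order 15.* The weight $5$ space of $\Delta$ has basis $w_{05},w_{14},w_{23}$. The operator $e_+$ sends these to $w_{04}$, $w_{04}+w_{13}$, $w_{13}$. Hence we may take
$$v_5=w_{05}-w_{14}+w_{23}.$$
By Lemma 1(c), $\nabla(v_5)\ne0$. This vector has weight $15$, so $\nabla_{15}$ is a nonzero multiple of $F^3$. In particular, **$\nabla$ vanishes nowhere on $B_5\setminus\{0\}$.**

For the other two orders, note that
$$v_3\in\langle w_{15},w_{24},w_{0123}\rangle,\quad v_1\in\langle w_{25},w_{34},w_{0124}\rangle,\quad v_{-3}\in\langle w_{0234},w_{0135},w_{45}\rangle .$$
In each of these triples $I,J,K$, no two sets are complementary. So $3\lambda_I$, $2\lambda_I+\lambda_J$ and their analogues have a coordinate $\pm\frac32$, and are not weights of $\Delta$. By torus equivariance,
$$\nabla(aw_I+bw_J+cw_K)=abc\cdot u,$$
where $u$ has weight $\lambda_I+\lambda_J+\lambda_K$. Since $\nabla(v_j)\neq0$, all three coefficients of each of $v_3,v_1,v_{-3}$ are nonzero. Adding the weights gives
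$$\nabla(v_3)\in\mathbb C^*w_{12},\qquad\nabla(v_1)\in\mathbb C^*w_{24}.$$

*Order 9.* The weight $9$ space of $B_{15}\oplus B_5$ is spanned by $e_-^3\cdot1=k_0k_2(k_1w_{12}+k_3w_{03})$. It does not contain $w_{12}$, so $\nabla_9(v_3)\ne0$.

*Order 5.* The monomial $w_{0135}$ occurs in $v_{-3}$, so $\omega(w_{24},v_{-3})\neq0$. Hence $\nabla_5(v_1)\ne0$. ∎

### The differential

**Proposition 3.** *The map $d\phi_{m_0}$ is surjective. Hence $\phi$ is dominant.*

*Proof.* By (2) and Lemma 2, the image contains the coefficients of all the quartic covariants $(F,C_d)_k$. By Schur's lemma, the coefficients of $r$ linearly independent quartic covariants of order $n$ span a submodule $B_n^{\oplus r}\subset R_4$.

We test independence at $F_0=x^5+xy^4$. Up to nonzero constants, the operators $(F_0,\cdot)_k$ are
$$\begin{aligned}
D_0&=x^5+xy^4, & D_1&=(5x^4+y^4)\partial_y-4xy^3\partial_x,\\
D_2&=5x^3\partial_y^2-2y^3\partial_x\partial_y+3xy^2\partial_x^2, & D_3&=5x^2\partial_y^3+3y^2\partial_x^2\partial_y-2xy\,\partial_x^3,\\
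D_4&=5x\,\partial_y^4-4y\,\partial_x^3\partial_y+x\,\partial_x^4, & D_5&=\partial_y^5+\partial_x^4\partial_y .
\end{aligned}$$
We have $D_2F_0=8(15x^4y^2-y^6)$ and $D_4F_0=240x^2$. So the values $C_d(F_0)$ are nonzero multiples of
$$c_{15}=(x^5+xy^4)^3,\qquad c_9=25x^8y-40x^4y^5-y^9,\qquad c_5=x^2y^3.\tag{3}$$
Applying the $D_k$ gives the following table.

| order | values at $F_0$ |
|---|---|
| 20 | $D_0c_{15}\ne0$ |
| 16 | $D_2c_{15}=810x^{14}y^2+\cdots$ |
| 14 | $D_0c_9\neq0$ |
| 12 | $D_4c_{15}=288(115x^{12}+\cdots-y^{12})$ and $D_1c_9=125x^{12}+\cdots-9y^{12}$ |
| 10 | $D_0c_5\ne0$ |
| 8 | $D_3c_9=-600(41x^6y^2+13x^2y^6)$ and $D_1c_5=5(3x^6y^2-x^2y^6)$ |
| 6 | $D_2c_5=6(5x^5y-xy^5)$ |
| 4 | $D_5c_9=240(155x^4-83y^4)$ and $D_3c_5=6(5x^4+3y^4)$ |

The entries in each row are linearly independent. The image also contains the invariant $d\phi_{m_0}(m_0)=4P|_{B_5}$. This invariant is nonzero, because the gradient of $P|_{B_5}$ is $\nabla_5$. So the image has dimension at least
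$$21+17+15+2\cdot13+11+2\cdot9+7+2\cdot5+1=126=\dim R_4.\qquad∎$$

## 4. Matrices that commute or anticommute with $S$

Write $\operatorname{End}V=\mathfrak g\oplus\mathfrak p$, where $\mathfrak p$ is the space of self-adjoint operators, and put $\bar{\mathfrak p}=\mathfrak p/\mathbb C\,\mathrm{id}$. For $S=\mu(s)$, set
$$d_\pm(T)=ST\pm TS .$$
The map $d_-$ preserves $\mathfrak g$ and $\mathfrak p$, while $d_+$ exchanges them. Since $S^2$ is scalar, $d_+d_-=d_-d_+=0$. Equivariance of $\mu$ and the derivative of Lemma 1(a) give
$$d\mu_s(As)=-d_-(A)\quad(A\in\mathfrak g),\qquad d_+(d\mu_s(\delta))=dP_s(\delta)\,\mathrm{id}\quad(\delta\in\Delta).\tag{4}$$

**Lemma 4.** *If $dP_s\ne0$, then the sequence*
$$\Delta\xrightarrow{d\mu_s}\mathfrak g\xrightarrow{d_+}\bar{\mathfrak p}\xrightarrow{d_-}\mathfrak p\xrightarrow{d_+}\mathfrak g\xrightarrow{d_-}\mathfrak g$$
*is exact at its four inner terms. The ranks of its maps do not depend on $s$, and $\ker d\mu_s$ is a line.*

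*Proof.* By (4), there is $S'\in\operatorname{im}d\mu_s$ with $SS'+S'S=\mathrm{id}$. If $d_\pm T=0$, then
$$d_\mp(S'T)=SS'T+S'ST=T.$$
Thus $\ker d_\pm=\operatorname{im}d_\mp$ on $\operatorname{End}V$. Taking components in $\mathfrak g$ and $\mathfrak p$ gives exactness at the last three inner terms.

At the first inner term, the composite is zero by (4). Conversely, suppose $T\in\mathfrak g$ and $d_+T=\lambda\,\mathrm{id}$. Then $T-\lambda S'$ is killed by $d_+$, so it lies in $d_-(\mathfrak g)$. By (4), $d_-(\mathfrak g)\subset\operatorname{im}d\mu_s$. Hence $T\in\operatorname{im}d\mu_s$.

The ranks of two consecutive maps are lower semicontinuous and have constant sum. So they are constant on the connected set $\{dP\ne0\}$. Lemma 1(b) gives the last claim. ∎

Now let $m\in\operatorname{Hom}(\mathbb C^6,\Delta)$ and put $S=\mu\circ m\in\mathfrak g\otimes R_2$. The operators $d_\pm$ act on matrices of polynomials and raise degrees by two. For $n\in\operatorname{Hom}(\mathbb C^6,\Delta)$, write $d\mu_m(n)\in\mathfrak g\otimes R_2$ for the map $z\mapsto d\mu_{m(z)}(n(z))$.

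**Proposition 5.** *Suppose that $f=\phi(m)$ defines a smooth quartic.*

(a) *Every constant matrix commuting with $S$ is scalar, and $\dim\mathfrak g\cdot m=66$.*

(b) *If $d\phi_m$ is surjective, then every $T\in\operatorname{End}V\otimes R_2$ with $d_+T=0$ equals $d_-A$ for a constant matrix $A$.*

*Proof.* For $z\neq0$ we have $dP_{m(z)}\circ m=df_z\ne0$. So Lemma 4 gives an exact sequence of vector bundles on $\mathbb P^5$,
$$0\to K\to\Delta(-1)\to\mathfrak g\to\bar{\mathfrak p}(2)\to\mathfrak p(4)\to\mathfrak g(6)\to\mathfrak g(8),$$
where $K$ is a line bundle and $U(k)$ stands for $U\otimes\mathcal O(k)$.

Call the terms $\mathcal C_0=K,\mathcal C_1,\dots,\mathcal C_6$. Put $Z_i=\ker(\mathcal C_i\to\mathcal C_{i+1})$, so that $Z_1=K$. Line bundles on $\mathbb P^5$ have no cohomology in degrees $1,\dots,4$. Hence, for $1\le i\le4$ and all $k$,
$$H^1(Z_i(k))\hookrightarrow H^2(Z_{i-1}(k))\hookrightarrow\cdots\hookrightarrow H^i(K(k))=0 .$$
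It follows that the sequence of global sections
$$\Delta\otimes R_{k-1}\xrightarrow{d\mu_m}\mathfrak g\otimes R_k\xrightarrow{d_+}\bar{\mathfrak p}\otimes R_{k+2}\xrightarrow{d_-}\mathfrak p\otimes R_{k+4}\xrightarrow{d_+}\mathfrak g\otimes R_{k+6}\xrightarrow{d_-}\mathfrak g\otimes R_{k+8}\tag{5}$$
is exact at its inner terms for every $k\in\mathbb Z$. In both (a) and (b) we may treat the components in $\mathfrak g$ and $\mathfrak p$ separately.

(a) Taking $k=-6$ and $k=-2$ in (5) shows that $d_-$ is injective on $\mathfrak g\otimes R_0$ and on $\bar{\mathfrak p}\otimes R_0$. This is the first claim. If $A\in\mathfrak g$ and $Am=0$, then $d_-A=0$ by (4), so $A=0$. This is the second.

(b) For $T\in\mathfrak p\otimes R_2$, apply (5) with $k=-2$.

For $T\in\mathfrak g\otimes R_2$, the case $k=2$ gives $T=d\mu_m(n)$ with $n\in\Delta\otimes R_1$. By (4), $n\in\ker d\phi_m$. This kernel has dimension $192-126=66$ and contains $\mathfrak g\cdot m$, so by (a) it equals $\mathfrak g\cdot m$. Thus $n=Am$ for some $A\in\mathfrak g$, and $T=-d_-A$ by (4). ∎

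## 5. Proof of the theorem

By Proposition 3 and generic smoothness, a general $f\in R_4$ has the following properties: it defines a smooth quartic, $\phi^{-1}(f)$ is nonempty, and $d\phi_m$ is surjective at every $m\in\phi^{-1}(f)$. Fix such an $f$.

### Part 1

The fibre $\phi^{-1}(f)$ is smooth of pure dimension $66$. By Proposition 5(a), every $G$-orbit in it is open, so there are finitely many orbits. Every $m$ in the fibre is injective, since a nonzero vector of $\ker m$ would be a singular point of $\{f=0\}$.

Any six-dimensional subspace of $\Delta$ whose quartic is projectively equivalent to $\{f=0\}$ is the image of some $m\in\phi^{-1}(f)$. So the map to the moduli space is dominant with finite general fibre. In characteristic zero, it is therefore generically étale.

### Part 2

Fix $m\in\phi^{-1}(f)$ and let $S=\mu\circ m$, so that $S^2=f\cdot\mathrm{id}$. Define
$$E=\operatorname{coker}\big(t-S:V\otimes\mathcal O_X(-2)\to V\otimes\mathcal O_X\big).$$
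Write local sections of $V\otimes\pi_*\mathcal O_X$ as $u+tv$, with $u,v$ coming from $\mathbb P^5$. The map $u+tv\mapsto u+Sv$ gives an isomorphism
$$\pi_*E\cong V\otimes\mathcal O_{\mathbb P^5},\qquad\text{with }t\text{ acting as }S.$$
So $E$ is maximal Cohen–Macaulay on the smooth variety $X$. It is therefore locally free, of rank $12/2=6$. Moreover
$$H^\bullet(E(-k))=0\qquad(1\le k\le5).\tag{6}$$
In particular, $E(-1)$ and $E(-2)$ lie in $\mathcal A_X$.

The equation $(t\mp S)(u+tv)=0$ is equivalent to $u=\pm Sv$, that is, to $u+tv=(t\pm S)v$. We obtain the periodic resolution
$$\cdots\xrightarrow{t-S}V\otimes\mathcal O_X(-4)\xrightarrow{t+S}V\otimes\mathcal O_X(-2)\xrightarrow{t-S}V\otimes\mathcal O_X\to E\to0 .$$
Since $H^{>0}(E(k))=0$ for $k\ge0$, the groups $\operatorname{Ext}^i(E,E)$ are the cohomology of
$$\operatorname{End}V\otimes R_0\xrightarrow{d_-}\operatorname{End}V\otimes R_2\xrightarrow{d_+}\operatorname{End}V\otimes R_4\xrightarrow{d_-}\cdots.\tag{7}$$
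Proposition 5 now says that $\operatorname{Hom}(E,E)=\mathbb C$ and $\operatorname{Ext}^1(E,E)=0$.

Truncating the resolution gives
$$0\to E(-4)\to V\otimes\mathcal O_X(-2)\to V\otimes\mathcal O_X\to E\to0 .$$
By (6), the functor $\operatorname{Ext}^\bullet(-,E(-4))$ vanishes on the two middle terms. Together with Serre duality, this gives for every $i$
$$\operatorname{Ext}^i(E,E)\cong\operatorname{Ext}^{i+2}(E,E(-4))\cong\operatorname{Ext}^{3-i}(E,E)^* .$$
Hence $\operatorname{Ext}^2(E,E)=0$, $\operatorname{Ext}^3(E,E)=\mathbb C$, and all higher groups vanish. So $E$ and its twists are spherical.

### Part 3

This argument works for every smooth $X$. Since $\pi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-2)$, we have $h^{k,0}=h^{0,k}=0$ for $k>0$.

The variety $X$ is a divisor in the total space of $\mathcal O_{\mathbb P^5}(2)$. Let $N$ be the restriction to $X$ of the tangent bundle of this total space. There are exact sequences
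$$0\to\mathcal O_X(2)\to N\to\pi^*T_{\mathbb P^5}\to0,\qquad 0\to T_X\to N\to\mathcal O_X(4)\to0 .$$
By Bott's formula, all twists of $\mathcal O$, $T$ and $\bigwedge^2T$ on $\mathbb P^5$ have $H^1=H^2=0$. The first sequence then shows that $H^1$ and $H^2$ vanish for $N(-4)$ and $(\bigwedge^2N)(-4)$. It also gives $H^0(N(-4))=0$.

Hence $H^1(\Omega_X^4)=H^1(T_X(-4))$ is one-dimensional, spanned by the class $\tau$ of the second sequence. The twisted exterior square of that sequence is
$$0\to\Omega^3_X=\textstyle(\bigwedge^2T_X)(-4)\to(\bigwedge^2N)(-4)\to T_X\to0 .$$
Its connecting map $H^1(T_X)\to H^2(\Omega_X^3)$ is contraction with $\pm\tau$. It is an isomorphism by the vanishing above. ∎

## 6. A remark on the degeneration in [Ab]

This remark is not used in the proof. The arXiv version of [Ab] deduces $\operatorname{Ext}^1(E,E)=0$ by semicontinuity. It starts from a general $m$ with image in the middle summand of $\Delta=\mathbb C^6\oplus\bigwedge^3\mathbb C^6\oplus(\mathbb C^6)^*$. At such an $m$, however, this group is nonzero.

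To see this, let $U$ be the sum of the two outer summands. A one-parameter subgroup of $G$ fixes $\bigwedge^3\mathbb C^6$ and has only nonzero weights on $U$. So at a general $s\in\bigwedge^3\mathbb C^6$, the form $dP_s$ vanishes on $U$, and the line $\ker d\mu_s=\mathbb C\nabla(s)$ lies in $\bigwedge^3\mathbb C^6$.

By (4), $d\mu_m$ therefore embeds the $72$-dimensional space $U\otimes R_1$ into the skew-adjoint $1$-cocycles of (7). The skew-adjoint coboundaries have dimension at most $66$. The complex (7) computes Ext on singular $X$ as well, so $\operatorname{Ext}^1(E,E)\ne0$.

In that text, the second diagonal block of the degenerate matrix is written as $-S_y^t-ix$, where $-S_y^t+ix$ is required. The theorem itself is unaffected, as Sections 2–5 show.

## References

- [Ab] R. Abuaf, *On quartic double fivefolds and the matrix factorizations of exceptional quaternionic representations*, Ann. Inst. Fourier 70 (2020), 1403–1430. Our description of the proof refers to arXiv:1709.05217.
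- [AM] R. Abuaf, L. Manivel, *Gradings of Lie algebras, magical spin geometries and matrix factorizations*, Represent. Theory 25 (2021), 527–542.
- [Be] A. Beauville, *Determinantal hypersurfaces* (with an appendix by F.-O. Schreyer), Michigan Math. J. 48 (2000), 39–64.
- [Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.
- [GN] T. Gulliksen, O. Negård, *Un complexe résolvant pour certains idéaux déterminantiels*, C. R. Acad. Sci. Paris 274 (1972), A16–A18.
- [Ig] J.-I. Igusa, *A classification of spinors up to dimension twelve*, Amer. J. Math. 92 (1970), 997–1028.
- [IM1] A. Iliev, L. Manivel, *On cubic hypersurfaces of dimensions 7 and 8*, Proc. London Math. Soc. 108 (2014), 517–540.
- [IM2] A. Iliev, L. Manivel, *Fano manifolds of Calabi–Yau Hodge type*, J. Pure Appl. Algebra 219 (2015), 2225–2244.
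- [Ko] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959), 973–1032.
- [KW] W. Kraśkiewicz, J. Weyman, *Geometry of orbit closures for the representations associated to gradings of Lie algebras of types $E_7$*, arXiv:1301.0720.
- [Ku] A. Kuznetsov, *Calabi–Yau and fractional Calabi–Yau categories*, J. Reine Angew. Math. 753 (2019), 239–267.
- [Ma] L. Manivel, *Ulrich and aCM bundles from invariant theory*, arXiv:1803.07857.
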